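# Witt vectors and the norm: arbitrary subgroups, torsion coefficients and profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Read identified $\underline\pi_0N_e^GX$, for a finite group $G$ and a connective spectrum $X$, with the $G$-typical Witt vectors with coefficients in $\pi_0X$. We extend this to the norm $N_H^G$ from any subgroup. We then prove a Dwork lemma for coefficients with torsion. It gives a closed formula for Read's groups $W_G(\mathbb Z;M)$ when $M$ is finitely generated, and shows that his Verschiebung sequences at minimal subgroups are short exact for every abelian group $M$. We use this exactness to extend his theorem to all profinite groups, as he expected.

## 1. Introduction

### 1.1 Known results

Let $N_H^G$ be the Hill–Hopkins–Ravenel norm [HHR]. For $G$ finite and $X$ connective, Read [Re, Theorem 5.11] proved that
$$\underline\pi_0N_e^GX\cong\underline W_G(\mathbb Z;\pi_0X).\tag{1.1}$$
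The case of cyclic $p$-groups is due to Dotto, Krause, Nikolaus and Patchkoria [DKNP2]. For free coefficients, the right side is cut out of a ghost group by explicit congruences. To my knowledge (1.1) is the strongest result of its kind for general $G$. It has three limitations.

*The subgroup is trivial.* For general $H$, the Mackey functor $\underline\pi_0N_H^GX$ has a description by generators and relations, due to Ullman [Ul], and one as a Kan extension, due to Hoyer [Ho]; see also Bouc [Bo]. Explicit results are known for cyclic $p$-groups [HM] and for some dihedral norms [AGH].

*Torsion coefficients are reached only through resolutions.* Read computes $W_{D_6}(\mathbb Z;\mathbb Z/3)$ in this way. His Verschiebung sequences are proved in general only to be right exact. Injectivity was known in special cases, including free coefficients [Re, DKNP1], a ring as a module over itself [DS], and $\mathbb F_p$-vector spaces when $G$ is a cyclic $p$-group [Ka1].

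*The group is finite.* Read defines his Witt vectors for profinite $G$. He expects them to form a Mackey profunctor [Ka2] and to compute $\pi_0$ of a quasifinitely genuine version of the norm, and leaves this open [Re, Remark 4.16]. For procyclic groups the relevant spectrum is $\mathrm{TR}(\mathbb S;X)$, studied in [KMN, DKNP2].

### 1.2 New results

Groups are finite unless stated otherwise. We write $A(K)$ for the Burnside ring and $|x^U|$ for the marks of $x\in A(K)$. For $U\le K$, let $\Gamma_K(U)$ be the normaliser of $U$ in $K$ modulo $U$. Put $\operatorname{Tr}_\Gamma=\sum_{\gamma\in\Gamma}\gamma$.

For a Mackey functor $M$, let $\Phi^UM$ be $M(U)$ modulo transfers from proper subgroups. Let $w_U:M(K)\to\Phi^UM$ be restriction followed by projection. If $M$ is an $H$-Mackey functor and $H,U\le G$, put
$$M\langle G/U\rangle=\bigotimes_{HgU\in H\backslash G/U}\Phi^{H\cap gUg^{-1}}M .$$
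For $H=e$ this is $M^{\otimes G/U}$.

**Theorem A.** *For every $H\le G$ there is a functor $\mathbb W=\mathbb W_H^G$ from $H$-Mackey functors to $G$-Mackey functors, with a natural ghost map*
$$w:\mathbb W(M)(K)\to\Big(\prod_{U\le K}M\langle G/U\rangle\Big)^K.$$
*It is characterised by two properties. It preserves filtered colimits and reflexive coequalisers. For free $M$, the map $w$ is injective, with image given by the congruences (3.1).*

*For connective $H$-spectra $X$ there is a natural monoidal isomorphism*
$$\underline\pi_0N_H^GX\cong\mathbb W_H^G(\underline\pi_0X).$$
*In every degree, the Bredon homology of $N_H^GX$ with Burnside coefficients is computed by the non-abelian derived functor of $\mathbb W$, applied to the Bredon chain complex of $X$.*

The case $H=e$ in degree zero is (1.1). The functor $\mathbb W_H^G$ is necessarily isomorphic to those of Ullman and Hoyer; the new point is its description in ghost coordinates.

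The main algebraic result carries this description over to torsion coefficients. Let $P$ be a projective object among $p$-local Mackey functors. Let $B=(B_U)$ be a conjugation-invariant family of $\mathbb Z_{(p)}$-submodules $B_U\subset p\,\Phi^UP$. Put
$$P[B](K)=\{x\in P(K): w_U(x)\in\operatorname{Tr}_{\Gamma_K(U)}B_U\text{ for all }U\le K\}.$$

**Theorem B (Dwork lemma with torsion).** *Let $P$ and $B$ be as above, for the group $H$. Then $P[B]$ is a sub-Mackey functor, and $M=P/P[B]$ satisfies*
$$\mathbb W_H^G(M)=\mathbb W_H^G(P)\big/\,\mathbb W_H^G(P)[B'],\qquad B'_U=\ker\big(P\langle G/U\rangle\to M\langle G/U\rangle\big).$$

For $H=e$, a minimal presentation puts every finitely generated $\mathbb Z_{(p)}$-module in this form.

A *truncation set* $S$ for $K$ is a set of subgroups closed under conjugation and passage to larger subgroups. Let $M^S(K)$ be $M(K)$ modulo transfers from subgroups outside $S$. Suppose $U$ is minimal in $S$, and let $S\setminus U$ be $S$ without the conjugates of $U$. The transfer, or Verschiebung, gives an exact sequence
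$$(\Phi^UM)_{\Gamma_K(U)}\to M^S(K)\to M^{S\setminus U}(K)\to0.\tag{1.2}$$
Call $M$ *V-exact* if the first map is injective for all $K,S,U$.

For $m\ge1$, let $n_m$ be the largest divisor of $n$ whose prime factors all divide $m$. Put $J_0(L)=0$ and
$$J_m(L)=\{x\in A(L): |x^U|\equiv0 \bmod m\,|\Gamma_L(U)|_m\text{ for all }U\le L\}.$$

**Corollary C.** *Let $H,K\le G$ and let $X$ be connective.*

1. *$\mathbb W_H^G(M)[1/|H|]$ is V-exact for every $M$. In particular, $\pi_0^KN_e^GX$ always has a filtration with quotients $((\pi_0X)^{\otimes G/U})_{\Gamma_K(U)}$, one for each conjugacy class of subgroups $U\le K$.*

2. *Suppose $\pi_0X=\bigoplus_{i\in I}\mathbb Z/m_i$ with $m_i\ge0$. For $f:G\to I$, let $K_f$ be its stabiliser in $K$ under translation, and let $m_f=\gcd_{g}m_{f(g)}$. Then*
$$\pi_0^KN_e^GX\cong\bigoplus_{[f]\in K\backslash I^G}A(K_f)/J_{m_f}(K_f).$$

3. *Suppose $H$ has prime order $p$ and $\underline\pi_0X$ is the constant Mackey functor $\underline{\mathbb Z}$. Then $\pi_0^KN_H^GX$ is the quotient of $A(K)$ by the ideal of those $x$ that satisfy, for all $U\le K$,*
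$$\begin{cases}|x^U|=0&\text{if $U$ contains no $G$-conjugate of $H$,}\\ |x^U|\equiv0\bmod p\,|\Gamma_K(U)|_p&\text{otherwise.}\end{cases}$$

For example, $\pi_0^{Q_8}N_{C_2}^{Q_8}MU_{\mathbb R}\cong\mathbb Z\oplus(\mathbb Z/2)^2$.

**Theorem D.** *Let $G$ be any profinite group, $H$ a finite subgroup, and $X$ a connective $H$-spectrum. The norms $N_H^{G/D}X$, for open normal $D$ with $D\cap H=e$, assemble into a quasifinitely genuine $G$-spectrum $N_H^GX$. For open $K\le G$, the natural map*
$$\pi_0^KN_H^GX\to\mathbb W_H^G(\underline\pi_0X)(K):=\lim_{D\le K}\mathbb W_H^{G/D}(\underline\pi_0X)(K/D)$$
*is an isomorphism if $|H|$ acts invertibly on $\underline\pi_0X$, or if $\underline\pi_0X$ is finitely generated.*

*For $H=e$ the target is Read's topological group $W_{K\le G}(\mathbb Z;\pi_0X)$. Hence (1.1) holds for every profinite group and every connective spectrum.*

The method of defining Witt vectors on free objects and extending by colimits comes from [DKNP2, Re]. Theorem B was suggested by Zink's logarithmic coordinates on the Witt vectors of a divided power ideal [Zi], and by Kaledin's description of polynomial Witt vectors as invariants modulo traces [Ka1].

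## 2. Marks

The material in this section is standard; compare [DS, Th].

For an orbit $O$, let $\overline M(O)$ be $M(O)$ modulo transfers along non-invertible maps of orbits. Thus $\overline M(G/U)=\Phi^UM$ for a $G$-Mackey functor. These functors preserve colimits.

A *conjugation system* $E$ consists of abelian groups $E_U$, for $U\le G$, with maps $g:E_U\to E_{gUg^{-1}}$ compatible with multiplication in $G$, such that $U$ acts trivially on $E_U$. The groups $E^+(K)=(\prod_{U\le K}E_U)^K$ form a Mackey functor. Restriction is projection, and
$$(\operatorname{tr}_L^Kx)_U=\sum_{kL\in(K/L)^U}k\,x_{k^{-1}Uk}.$$
In particular, $\operatorname{tr}_U^Kx$ is supported on subgroups subconjugate to $U$, and
$$(\operatorname{tr}_U^Kx)_U=\operatorname{Tr}_{\Gamma_K(U)}x_U.\tag{2.1}$$
By the double coset formula, $w=(w_U):M\to(\Phi M)^+$ is a map of Mackey functors. It satisfies $w_U(ax)=|a^U|\,w_U(x)$ for $a\in A(K)$.

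**Lemma 2.1.** *Let $J\subset J'$ be subgroups of $E^+(K)$. Suppose that, whenever $U$ is maximal in the support of $x\in J'$, there is $y\in E^+(U)$ with $\operatorname{tr}_U^Ky\in J$ and $\operatorname{Tr}_{\Gamma_K(U)}y_U=x_U$. Then $J=J'$.*

*Proof.* Replacing $x$ by $x-\operatorname{tr}_U^Ky$ strictly shrinks the set of subgroups contained in a member of the support. Induct on the size of that set. ∎

For a $G$-set $T$, let $A_T=\underline\pi_0\Sigma^\infty_+T$ be the free Mackey functor on $T$. The group $A_T(K)$ is the Grothendieck group of finite $K$-sets over $T$. We have $\Phi^UA_T=\mathbb Z[T^U]$, and $w_U(f:Z\to T)=\sum_{z\in Z^U}f(z)$.

For a permutation module $\mathbb Z[Y]$ over $\Gamma$, the map $\operatorname{Tr}_\Gamma$ is injective on coinvariants. Its image consists of the invariant elements in which the coefficient of each $y$ is divisible by $|\Gamma_y|$.

For $\gamma\in\Gamma_K(U)$, let $\langle\gamma\rangle\le K$ be the subgroup generated by the coset $\gamma$.

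**Lemma 2.2.** *The map $w:A_T(K)\to(\Phi A_T)^+(K)$ is injective. Its image consists of those $x$ with*
$$\sum_{\gamma\in\Gamma_K(U)}x_{\langle\gamma\rangle}\in\operatorname{Tr}_{\Gamma_K(U)}\mathbb Z[T^U]\quad\text{for all }U\le K.$$
*The image contains $|K|\cdot(\Phi A_T)^+(K)$.*

*Proof.* The orbits over $T$ form a basis, so $A_T(K)=\bigoplus_{(U)}\mathbb Z[T^U]_{\Gamma_K(U)}$. Given a nonzero element, choose $U$ maximal with nonzero component $y$. Then $w_U$ of the element is $\operatorname{Tr}y\ne0$.

Write $\Gamma=\Gamma_K(U)$. The displayed sum is $\Gamma$-invariant for every $x$. If $x=w(f:Z\to T)$, its coefficient at $t$ is
$$\sum_{\gamma\in\Gamma_t}\big|(f^{-1}(t)^U)^\gamma\big|,$$
which is divisible by $|\Gamma_t|$ by Burnside's lemma. So the congruences hold on the image.

Conversely, suppose $x$ satisfies the congruences and $U$ is maximal in its support. The congruence at $U$ says that $x_U$ is a trace, so Lemma 2.1 applies. The last assertion holds because $|\Gamma|$ times an invariant element is a trace. ∎

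We also recall isotropy separation. Let $Y$ be a connective $G$-spectrum, and let $\mathcal F(S)$ be the family complementary to $S$. Then
$$\pi_0\Phi^UY=\Phi^U\underline\pi_0Y,\qquad \pi_0^K(Y\wedge\tilde E\mathcal F(S))=(\underline\pi_0Y)^S(K).$$
For $M=\underline\pi_0Y$, the sequence (1.2) comes from the fibre sequence
$$(\Phi^UY)_{h\Gamma_K(U)}\to(Y\wedge\tilde E\mathcal F(S))^K\to(Y\wedge\tilde E\mathcal F(S\setminus U))^K.\tag{2.2}$$
In particular, Theorem A implies its truncated versions.

## 3. Witt vectors of a Mackey functor

### 3.1 Construction

Fix $H\le G$. For an $H$-Mackey functor $M$ and a finite $H$-set $Z$, put
$$M\langle Z\rangle=\bigotimes_{O\subset Z}\overline M(O),$$
where $O$ runs over the orbits. This is functorial for isomorphisms of $Z$. The isomorphisms $G/U\to G/gUg^{-1}$, $aU\mapsto aUg^{-1}$, make $U\mapsto M\langle G/U\rangle$ a conjugation system for $G$. Let $\operatorname{gh}(M)$ be the associated Mackey functor.

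For an $H$-set $T$, let $CT=\operatorname{Map}_H(G,T)$ be the coinduced $G$-set. Since $(CT)^U=\operatorname{Map}_H(G/U,T)$, we have
$$A_T\langle G/U\rangle=\mathbb Z[(CT)^U].$$
For $U\le V$, precomposition with $G/U\to G/V$ gives a Frobenius lift $\phi_U^V:A_T\langle G/V\rangle\to A_T\langle G/U\rangle$. Define $\mathbb W(A_T)(K)\subset\operatorname{gh}(A_T)(K)$ by the congruences
$$\sum_{\gamma\in\Gamma_K(U)}\phi_U^{\langle\gamma\rangle}(x_{\langle\gamma\rangle})\in\operatorname{Tr}_{\Gamma_K(U)}A_T\langle G/U\rangle\qquad(U\le K).\tag{3.1}$$
By Lemma 2.2, $\mathbb W(A_T)$ is a sub-Mackey functor isomorphic to $A_{CT}$.

The Frobenius lifts are not natural for maps of Mackey functors, but this subfunctor is.

**Proposition 3.1.** *Let $T,T'$ be finite. For every map $f:A_T\to A_{T'}$, the map $\operatorname{gh}(f)$ sends $\mathbb W(A_T)$ into $\mathbb W(A_{T'})$.*

*Proof.* First let $f$ be given by a span $T\xleftarrow{s}Z\xrightarrow{t}T'$. On $\overline{A_T}(O)=\mathbb Z[\operatorname{Map}_H(O,T)]$ it acts by
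$$u\mapsto\sum_{z:O\to Z,\ sz=u}tz.$$
Taking tensor products gives the same formula with $G/U$ in place of $O$. This is the effect on $\Phi^U$ of the span $CT\leftarrow CZ\to CT'$. Hence $\operatorname{gh}(f)$ sends $A_{CT}$ into $A_{CT'}$.

In general $f=f_+-f_-$ is a difference of spans. The span $f'=f_++(|G|-1)f_-$ is congruent to $f$ modulo $|G|$. So every component of $\operatorname{gh}(f)x-\operatorname{gh}(f')x$ is divisible by $|G|$. The quotient is still invariant, as the components lie in torsion-free groups. The last assertion of Lemma 2.2 finishes the proof. ∎

The finitely generated free Mackey functors are compact projective generators, closed under finite sums. A functor from them to a cocomplete category therefore extends uniquely to a functor on all Mackey functors that preserves filtered colimits and reflexive coequalisers. Natural transformations also extend uniquely [ARV]. This defines $\mathbb W=\mathbb W_H^G$.

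Filtered colimits give $\mathbb W(A_T)=A_{CT}$ for all $T$. The functor $M\mapsto M\langle G/U\rangle$ preserves the same colimits as $\mathbb W$, so the identification for free $M$ extends to
$$\Phi^U\mathbb W(M)=M\langle G/U\rangle.\tag{3.2}$$
The ghost map is $w:\mathbb W(M)\to(\Phi\mathbb W(M))^+=\operatorname{gh}(M)$.

For $H=e$, the congruences (3.1) are those of [Re, Lemma 3.11]. Thus $\mathbb W_e^G(M)=\underline W_G(\mathbb Z;M)$, by [Re, Theorem 3.5].

The identity $C(T\times T')=CT\times CT'$ gives $\mathbb W(M)\,\square\,\mathbb W(M')\cong\mathbb W(M\,\square\, M')$ for free $M,M'$. On ghost components this is the shuffle isomorphism, so it is natural. It extends to a symmetric monoidal structure on $\mathbb W$.

### 3.2 Proof of Theorem A

It remains to compare $\mathbb W$ with the norm. We use the following standard properties [HHR; BH, §9].

* The functor $N_H^G$ is symmetric monoidal and preserves sifted colimits. There is a monoidal equivalence $N_H^G\Sigma^\infty_+T\simeq\Sigma^\infty_+CT$.
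* The double coset formula and the diagonal give a natural equivalence
$$\Phi^UN_H^GX\simeq\bigwedge_{HgU}\Phi^{H\cap gUg^{-1}}X.\tag{3.3}$$
For $X=\Sigma^\infty_+T$ it is induced by $(CT)^U=\prod_{HgU}T^{H\cap gUg^{-1}}$.

Let $\mathcal C$ be the full subcategory of the $\infty$-category of connective $H$-spectra spanned by the $\Sigma^\infty_+T$ with $T$ finite. Its objects are compact projective generators. So functors on connective $H$-spectra that preserve sifted colimits, and transformations between them, are determined by their restrictions to $\mathcal C$ [Lu, 5.5.8.15 and 5.5.8.22].

Both $\underline\pi_0N_H^G$ and $\mathbb W\underline\pi_0$ are such functors, and both send $\Sigma^\infty_+T$ to $A_{CT}$. Let $f:\Sigma^\infty_+T\to\Sigma^\infty_+T'$ be any stable map. By (3.2) and (3.3), the two resulting maps $A_{CT}\to A_{CT'}$ agree on every $\Phi^U$. They are therefore equal, because $w$ is injective. This gives the natural isomorphism. It is monoidal on $\mathcal C$, hence everywhere.

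Now let $\operatorname{Ch}(X)$ be the Bredon chain complex of $X$. This is $HA\wedge X$, where $A$ is the Burnside Mackey functor, viewed in the derived category of Mackey functors [PSW]. The functor $\operatorname{Ch}$ preserves colimits and sends $\Sigma^\infty_+T$ to $A_T$ in degree zero.

Let $L\mathbb W$ be the extension of $\mathbb W$ from free Mackey functors to connective complexes that preserves sifted colimits. It is computed by applying $\mathbb W$ levelwise to a free simplicial resolution. Both $\operatorname{Ch}N_H^G$ and $L\mathbb W\operatorname{Ch}$ preserve sifted colimits. On $\mathcal C$ they are concentrated in degree zero, where we have just identified them. Hence
$$\operatorname{Ch}(N_H^GX)\simeq L\mathbb W(\operatorname{Ch}X).\qquad∎$$

### 3.3 Teichmüller elements and localisation

Regard $G/K$ as an $H$-set. An element $x\in M(G/K)$ is the same as a map $A_{G/K}\to M$. The identity of $G/K$ is a $K$-fixed point of $C(G/K)$, and so an element of $\mathbb W(A_{G/K})(K)$. Let $\tau_K(x)\in\mathbb W(M)(K)$ be its image.

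Write $x_O$ for the pullback of $x$ to an $H$-orbit $O$ over $G/K$, and $\bar x_O$ for its class in $\overline M(O)$. The universal case shows that
$$w_U\tau_K(x)=\bigotimes_{O\subset G/U}\bar x_O\qquad(U\le K).\tag{3.4}$$
For an $H$-map $f:G/K\to T$, the element $\tau_K(f)\in A_{CT}(K)$ is the point $f\in(CT)^K$. These points generate $A_{CT}$ as a Mackey functor.

**Lemma 3.2.** *Let $P\to M$ be a surjection with kernel $P'$. Then $\mathbb W(P)\to\mathbb W(M)$ is surjective. Its kernel lies in the subfunctor generated by those $\tau_K(x)$, $x\in P(G/K)$, for which $x_O\in P'(O)$ for at least one orbit $O\subset G/K$.*

*Proof.* The functor $M$ is the reflexive coequaliser of the sum and projection maps $P\oplus P'\rightrightarrows P$. So $\mathbb W$ preserves surjections, and the kernel is the image of the difference of the two induced maps.

Choose surjections $A_T\to P$ and $A_{T'}\to P'$. Then $\mathbb W(P\oplus P')$ is a quotient of $A_{C(T\sqcup T')}$. It is therefore generated by elements $\tau_K(y)$ in which each $y_O$ lies in $P$ or in $P'$. If all the $y_O$ lie in $P$, the two images of $\tau_K(y)$ agree. Otherwise both images have the stated form. ∎

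**Lemma 3.3.** *The functor $\mathbb W$ commutes with inverting any set of positive integers.*

*Proof.* Let $c_n\in A(G)$ be the class of $C\{1,\dots,n\}$, where $H$ acts trivially on $\{1,\dots,n\}$. Its marks are $n^{|H\backslash G/U|}$. The map $\mathbb W(n\cdot\mathrm{id}_M)$ is multiplication by $c_n$: this holds on ghost components for free $M$, hence always.

The mark map $A(G)\to\prod\mathbb Z$ is an integral extension, so every prime ideal of $A(G)$ is pulled back along a mark. Thus $c_n$ and $n$ lie in the same prime ideals, and inverting either has the same effect. Now write the localisation of $M$ as a filtered colimit along multiplication maps. ∎

## 4. The Dwork lemma with torsion

Let $P$ be a $p$-local projective, that is, a summand of some $(A_T)_{(p)}$. By §2, $w$ embeds $P$ in $(\Phi P)^+$, each $\Phi^UP$ is torsion-free, and the trace is injective on its coinvariants. By Lemma 3.3, $\mathbb W(P)$ is a retract of $(A_{CT})_{(p)}$, so it is again a $p$-local projective.

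Let $B_U\subset p\,\Phi^UP$ be as in §1.2.

**Lemma 4.1.** *The groups $P[B](K)$ form a sub-Mackey functor. The quotient $M=P/P[B]$ satisfies $\Phi^UM=\Phi^UP/B_U$ and is V-exact.*

*Proof.* There is an element $\epsilon\in A(U)_{(p)}$ with mark $p$ at $U$ and mark $0$ at every proper subgroup. Indeed, the sum in the congruence of Lemma 2.2 at $V\le U$ vanishes unless $V$ is normal and $U/V$ is cyclic, say of order $n$. In that case it equals $p\,\varphi(n)$, with $\varphi$ Euler's function, and this lies in $n\mathbb Z_{(p)}$.

Given $b\in B_U$, choose $y\in P(U)$ with $b=p\,w_U(y)$, and put $\delta_U(b)=\epsilon y$. This element has $U$-component $b$ and no other nonzero component. So $\operatorname{tr}_U^K\delta_U(b)$ is supported on the conjugates of $U$ and has $U$-component $\operatorname{Tr}_{\Gamma_K(U)}b$.

These elements span $P[B](K)$, so $P[B]$ is closed under transfers. It is clearly closed under conjugation. It is closed under restriction because $\operatorname{Tr}_\Gamma B_U\subset\operatorname{Tr}_{\Gamma'}B_U$ for $\Gamma'\le\Gamma$. Also $w_U(P[B](U))=B_U$, which gives the formula for $\Phi^UM$.

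Let $U$ be minimal in $S$. Suppose $y\in P(U)$ has
$$\operatorname{tr}_U^Ky\in P[B](K)+\sum_{V\notin S}\operatorname{tr}_V^KP(V).$$
The group $U$ is not subconjugate to any $V\notin S$. Applying $w_U$ therefore gives $\operatorname{Tr}w_U(y)=\operatorname{Tr}b$ for some $b\in B_U$. Hence $w_U(y)=b$ in $(\Phi^UP)_{\Gamma_K(U)}$, and $y$ maps to zero in $(\Phi^UM)_{\Gamma_K(U)}$. ∎

**Proof of Theorem B.** Write $B_O\subset\overline P(O)$ for the submodule that $B$ determines on an orbit $O$. For a finite $H$-set $Z$, let $B\langle Z\rangle$ be the kernel of $P\langle Z\rangle\to M\langle Z\rangle$. By Lemma 4.1 it is spanned by the elementary tensors with at least one factor in some $B_O$. In particular
$$B'_U=B\langle G/U\rangle\subset p\,P\langle G/U\rangle,$$
so $\mathbb W(P)[B']$ is a sub-Mackey functor by Lemma 4.1. Let $J$ be the kernel of the surjection $\mathbb W(P)\to\mathbb W(M)$.

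*Step 1: $J\subset\mathbb W(P)[B']$.* Let $x\in P(G/K)$, and suppose $x_{O_0}\in P[B](O_0)$ for some orbit $O_0\subset G/K$. Fix $U\le K$ and put $\Gamma=\Gamma_K(U)$. By Lemma 3.2 and (3.4), it suffices to show that
$$\bigotimes_{O\subset G/U}\bar x_O\in\operatorname{Tr}_\Gamma B\langle G/U\rangle.\tag{4.1}$$

The group $\Gamma$ acts freely on $G/U$ by $H$-automorphisms over $G/K$, and $\gamma\bar x_O=\bar x_{\gamma O}$. Choose an orbit $O\subset G/U$ lying over $O_0$. Let $\Delta\le\Gamma$ be its stabiliser, and put $n=|\Gamma:\Delta|$.

By the definition of $P[B]$, we have $\bar x_O\in\operatorname{Tr}_{\operatorname{Aut}(O/O_0)}B_O$, where $\operatorname{Aut}(O/O_0)$ is the group of $H$-automorphisms of $O$ over $O_0$. Since $\Gamma$ acts freely, $\Delta$ embeds in this group. Therefore
$$\bar x_O=\operatorname{Tr}_\Delta b\quad\text{for some }b\in B_O.$$

Let $Z=\Gamma O$, a union of $n$ orbits. Expanding the part of (4.1) indexed by $Z$ gives
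$$\bigotimes_{c\in\Gamma/\Delta}\ \sum_{\gamma\in c}\gamma b=\sum_Rb_R,\qquad b_R=\bigotimes_{\gamma\in R}\gamma b\in P\langle Z\rangle .$$
Here $R$ runs over the transversals of $\Gamma/\Delta$. The group $\Gamma$ permutes the transversals by left multiplication, and $\gamma b_R=b_{\gamma R}$.

The stabiliser $\Gamma_R$ acts freely on the $n$-element set $R$, so $|\Gamma_R|$ divides $n$. Each of the $n$ factors of $b_R$ lies in $B$ and is divisible by $p$, so $b_R\in p^{n-1}B\langle Z\rangle$. Since $v_p(n)\le n-1$, we can write
$$b_R=|\Gamma_R|\,c_R\quad\text{with }c_R\in B\langle Z\rangle.$$
As $P\langle Z\rangle$ is torsion-free, $c_R$ is fixed by $\Gamma_R$. Summing over representatives of the $\Gamma$-orbits of transversals gives
$$\sum_Rb_R=\operatorname{Tr}_\Gamma\sum_{[R]}c_R .$$
The tensor product $z$ of the remaining factors of (4.1) is $\Gamma$-invariant. So the left side of (4.1) is $\operatorname{Tr}_\Gamma\big(\sum_{[R]}c_R\otimes z\big)$, as required.

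*Step 2: equality.* By (3.2) and the right exactness of $\Phi^U$, we have $w_U(J(U))=B'_U$. Let $x\in\mathbb W(P)[B'](K)$ and $U\le K$. Then $x_U=\operatorname{Tr}_{\Gamma_K(U)}w_U(y)$ for some $y\in J(U)$, and $\operatorname{tr}_U^Ky\in J(K)$. Lemma 2.1 and Step 1 give $J=\mathbb W(P)[B']$. ∎

## 5. Proof of Corollary C, and examples

**Part 1.** V-exactness can be tested one prime at a time, and it passes to retracts and filtered colimits. By Lemma 3.3, it suffices to show that $\mathbb W(M)$ is V-exact when $p\nmid|H|$ and $M$ is a finitely generated $p$-local Mackey functor.

Since $|H|$ is invertible, $M\mapsto(\Phi^LM)$ is an equivalence from $p$-local $H$-Mackey functors to the product, over conjugacy classes of $L\le H$, of the categories of $\mathbb Z_{(p)}[\Gamma_H(L)]$-modules [Th].

Let $E=\Phi^LM$ and $\Gamma=\Gamma_H(L)$. By averaging, $E$ is a retract of the induced module $\mathbb Z[\Gamma]\otimes E$. Write the underlying $\mathbb Z_{(p)}$-module of $E$ as $F/F'$, with $F$ free and $F'\subset pF$. The induced module is then the quotient of the projective module $\mathbb Z[\Gamma]\otimes F$ by a submodule of $p\,\mathbb Z[\Gamma]\otimes F$.

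By Lemma 4.1, it follows that $M$ is a retract of some $P/P[B]$. Theorem B and Lemma 4.1 show that $\mathbb W(P/P[B])$ is V-exact, and hence so is its retract $\mathbb W(M)$. The statement about $\pi_0^KN_e^GX$ follows from Theorem A and (3.2).

**Part 2.** Put $M=\pi_0X$. We have a surjection
$$\mathbb W(\mathbb Z[I])(K)=A_{I^G}(K)=\bigoplus_{[f]}A(K_f)\to\mathbb W(M)(K).$$
For $U\le K_f$, the coefficient of $f$ in $w_U(x)$ is the $U$-mark of the $f$-component of $x$. We compare the kernel with $\bigoplus J_{m_f}(K_f)$ after localising at each prime $p$.

Let $I'=\{i:p\mid m_i\}$. The map $\mathbb Z_{(p)}[I]\to M_{(p)}$ factors through the projection to $P=\mathbb Z_{(p)}[I']$. On $\mathbb W$, this projection kills exactly the summands with $f(G)\not\subset I'$. These are the summands with $p\nmid m_f$, and for them $J_{m_f}(K_f)_{(p)}=A(K_f)_{(p)}$.

Theorem B applies to $P\to M_{(p)}$, with
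$$B'_U=\bigoplus_{f:G/U\to I'}m_f\mathbb Z_{(p)}\cdot f.$$
The stabiliser of $f$ in $\Gamma_K(U)$ is $\Gamma_{K_f}(U)$. So an invariant element lies in $\operatorname{Tr}B'_U$ exactly when its coefficient at each $f$ lies in $m_f|\Gamma_{K_f}(U)|\mathbb Z_{(p)}$. These are the conditions defining $J_{m_f}(K_f)_{(p)}$.

**Part 3.** We compute the kernel of $\mathbb W(A)\to\mathbb W(\underline{\mathbb Z})$ at each prime, noting that $\mathbb W(A)$ is the Burnside Mackey functor of $G$. The group $H$ acts freely on $G/U$ exactly when $U$ contains no conjugate of $H$.

The kernel of $A(H)\to\mathbb Z$ is generated by $p-[H/e]$, which has marks $0$ at $e$ and $p$ at $H$. So $\underline{\mathbb Z}_{(p)}=A_{(p)}/A_{(p)}[B]$, with $B_e=0$ and $B_H=p\mathbb Z_{(p)}$. Theorem B applies, with $B'_U=0$ if $H$ acts freely on $G/U$ and $B'_U=p\mathbb Z_{(p)}$ otherwise.

For $q\ne p$, the functor $\underline{\mathbb Z}_{(q)}$ is a summand of $A_{(q)}$. So the ghost map of $\mathbb W(\underline{\mathbb Z}_{(q)})$ is injective. Its $U$-component lands in $\mathbb Z_{(q)}$ if $H$ acts freely on $G/U$, and in $0$ otherwise. Together these give the stated kernel. ∎

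**Examples.**

(a) By Part 2, $\pi_0^{D_6}N_e^{D_6}H\mathbb F_3$ is the image of the mark map $A(D_6)\to(\mathbb Z/3)^3\times\mathbb Z/9$. It contains an element of order $9$ and has order $81$ by Part 1. So it is $(\mathbb Z/3)^2\oplus\mathbb Z/9$, in agreement with Read's computation.

(b) For $G=C_p\times C_p$ and $X=H\mathbb F_p$, we get the image of $A(G)$ in $\mathbb Z/p\times(\mathbb Z/p^2)^{p+1}\times\mathbb Z/p^3$. It has order $p^{p+3}$ by Part 1. The unit splits off $\mathbb Z/p^3$. The complement is spanned by the classes $[G/L]-|G:L|$, which are killed by $p$. Hence
$$\pi_0^GN_e^GH\mathbb F_p\cong\mathbb Z/p^3\oplus(\mathbb Z/p)^p.$$

(c) Take $C_2\le Q_8$ and $X=MU_{\mathbb R}$, for which $\underline\pi_0X=\underline{\mathbb Z}$. In Part 3 the marks at $Q_8$, the three copies of $C_4$, and $C_2$ are taken modulo $2,4,4,4,8$. The mark at $e$ splits off $\mathbb Z$. The class $[Q_8/L]-|Q_8:L|$ vanishes unless $L\cong C_4$. These three classes are supported at the copies of $C_4$, with marks $(0,2,2)$, $(2,0,2)$ and $(2,2,0)$ modulo $4$. The group is therefore $\mathbb Z\oplus(\mathbb Z/2)^2$.

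One cannot omit $1/|H|$ in Part 1. For $G=H$ the functor $\mathbb W$ is the identity. If $p$ divides $|H|$, the constant functor $\underline{\mathbb F_p}$ is not V-exact, since its transfer from $e$ to a subgroup of order $p$ is zero.

## 6. Profinite groups

Let $G$ be profinite and $H\le G$ finite. The letter $D$ ranges over open normal subgroups with $D\cap H=e$, and $K,U$ denote open subgroups.

### 6.1 The Witt vectors

For $D'\le D\le K$ and free $M$, forgetting the ghost components at subgroups that do not contain $D$ preserves (3.1). This extends to a natural map
$$\mathbb W_H^{G/D'}(M)(K/D')\to\mathbb W_H^{G/D}(M)(K/D).$$
Let $\mathbb W(M)(K)$ be the limit, with the limit topology. We call its terms the *levels*.

Restrictions, transfers, conjugations and Teichmüller elements pass to the limit. A transfer from $U$ vanishes at level $D$ unless $D\le U$. All of this is checked on ghost components for free $M$. In particular, any sum of transfers from distinct open subgroups converges.

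Let $U$ run over representatives of the conjugacy classes of open subgroups of $K$. For each $a\in M\langle G/U\rangle_{\Gamma_K(U)}$, choose a finite sum $s_U(a)$ of elements $\tau_U(x)$ such that $w_Us_U(a)$ represents $a$. This is possible by (3.4). Take $s_U(0)=0$.

**Lemma 6.1.** *If every $\mathbb W_H^{G/D}(M)$ is V-exact, then*
$$\prod_{(U)}M\langle G/U\rangle_{\Gamma_K(U)}\to\mathbb W(M)(K),\qquad(a_U)\mapsto\sum_{(U)}\operatorname{tr}_U^Ks_U(a_U)$$
*is a homeomorphism. It identifies level $D$ with the product over those $U$ that contain $D$.*

*Proof.* At level $D$, bijectivity follows from the short exact sequences (1.2), by induction on the truncation set. Pass to the limit. ∎

**Proposition 6.2.** *For $H=e$ there is a natural isomorphism of topological groups $\mathbb W(M)(K)\cong W_{K\le G}(\mathbb Z;M)$, compatible with Frobenius, Verschiebung and conjugation.*

*Proof.* For free $M$, both sides are the subgroup of the ghost group defined by (3.1), with the subspace topology and the same operators [Re, Theorem 3.5 and Lemma 3.11].

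In general, choose a reflexive coequaliser $Q_1\rightrightarrows Q_0\to M$ with $Q_0,Q_1$ free. Read's group is the quotient of $\mathbb W(Q_0)(K)$ by the closure of the image of the difference map $d:\mathbb W(Q_1)(K)\to\mathbb W(Q_0)(K)$.

By Corollary C(1), Lemma 6.1 applies to $M$, $Q_0$ and $Q_1$. Teichmüller elements lift along $Q_0\to M$. So $\mathbb W(Q_0)(K)\to\mathbb W(M)(K)$ is surjective. It also maps the subgroup of elements vanishing at level $D$ onto the corresponding subgroup, so it is open.

An element lies in the kernel exactly when it lies in the image of the difference map at every level. Since $\mathbb W(Q_1)(K)$ surjects onto each of its levels, the kernel is the closure of the image of $d$. ∎

### 6.2 The norm

Bachmann and Hoyois [BH, §9] make the $\infty$-categories $\mathrm{Sp}^Q$ of genuine $Q$-spectra into a covariant functor of the finite group $Q$. An injection acts by the norm, and a surjection acts by geometric fixed points for its kernel. The functors $\Sigma^\infty_+$ from spans of finite $Q$-sets are natural for this structure, where the sets vary by coinduction and fixed points.

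Hence the spectra $Y_D=N_H^{G/D}X$ define an object $Y$ of $\lim_D\mathrm{Sp}^{G/D}$.

A discrete $G$-set $Z$ is *quasifinite* if every $Z^D$ is finite. A *quasifinitely genuine $G$-spectrum* is a spectrum-valued functor on spans of quasifinite $G$-sets that takes all quasifinite disjoint unions to products [KMN; Ka2].

The rule $Z\mapsto(\Sigma^\infty_+Z^D)_D$ is a functor from these spans to $\lim_D\mathrm{Sp}^{G/D}$. Taking mapping spectra into $Y$ defines
$$(N_H^GX)(Z)=\lim_D\operatorname{map}_{G/D}(\Sigma^\infty_+Z^D,Y_D).$$
If $Z=\coprod Z_i$ is quasifinite, then for each $D$ almost all $Z_i^D$ are empty. So each term of the limit is a product over $i$, and hence so is the limit. Thus $N_H^GX$ is quasifinitely genuine, and its $\pi_0$ is a Mackey profunctor. Its $K$-fixed points are
$$Y^K=\lim_{D\le K}Y_D^{K/D}.$$

For $X=\Sigma^\infty_+T$, the transition map on $\pi_0$ sends a finite $K/D'$-set over the coinduced set to its $D$-fixed points. This forgets the marks at subgroups not containing $D$. So, under Theorem A, the transition maps agree with those of §6.1 on $\mathcal C$, and hence for all $X$. We obtain
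$$\theta:\pi_0Y^K\to\lim_D\pi_0Y_D^{K/D}=\mathbb W(\underline\pi_0X)(K),$$
compatible with restrictions, transfers and conjugations.

### 6.3 Proof of Theorem D

The system of subgroups $D$ need not have a countable cofinal subset, so we filter by index.

Let $\mathcal F_n$ be the family of subgroups of $K/D$ of index greater than $n$. The spaces $\tilde E\mathcal F_n$ are compatible under taking fixed points. Put
$$Y_{D,n}=(Y_D\wedge\tilde E\mathcal F_n)^{K/D},\qquad Y_{(n)}=\lim_DY_{D,n}.$$
Then $Y_{(0)}=0$ and $Y^K=\lim_nY_{(n)}$.

Write $\Phi^UY=\Phi^{U/D}Y_D$, for any $D\le U$. By isotropy separation, the fibre of $Y_{D,n}\to Y_{D,n-1}$ is
$$F_{D,n}=\prod_{(U):\ D\le U,\ |K:U|=n}(\Phi^UY)_{h\Gamma_K(U)},$$
and the transition maps in $D$ are the projections. So the fibre $F_n$ of $Y_{(n)}\to Y_{(n-1)}$ is the corresponding product over all classes of open subgroups of index $n$. In particular, $F_n$ is connective and $\pi_0F_n=\lim_D\pi_0F_{D,n}$.

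The same tower exists for any object of $\lim_D\mathrm{Sp}^{G/D}$. The Milnor sequence then gives:

$(\ast)$ If every $\Phi^UY$ is $c$-connective, then $Y^K$ is $c$-connective.

**Case 1: $|H|$ acts invertibly on $\underline\pi_0X$.** By Lemma 3.3 and Corollary C(1), each $\underline\pi_0Y_D$ is V-exact. It follows that $\pi_0F_{D,n}\to\pi_0Y_{D,n}$ is injective. To see that the $U$-component of an element of the kernel vanishes, project to the truncation set consisting of the conjugates of $U$ and all subgroups of index less than $n$.

We get a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
&&\pi_0F_n&\to&\pi_0Y_{(n)}&\to&\pi_0Y_{(n-1)}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\lim_D\pi_0F_{D,n}&\to&\lim_D\pi_0Y_{D,n}&\to&\lim_D\pi_0Y_{D,n-1}.
\end{array}$$
The left vertical map is an isomorphism. By induction on $n$, so is the middle one.

The diagram also shows that $\pi_0F_n\to\pi_0Y_{(n)}$ is injective. Hence $\pi_1Y_{(n)}\to\pi_1Y_{(n-1)}$ is surjective, and $\lim^1_n\pi_1Y_{(n)}=0$. The Milnor sequence gives
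$$\pi_0Y^K=\lim_n\lim_D\pi_0Y_{D,n}=\lim_D\pi_0Y_D^{K/D}.$$
So $\theta$ is an isomorphism.

**Case 2: $M=\underline\pi_0X$ is finitely generated.** The map $X\to HM$ to the Eilenberg–Mac Lane spectrum has $1$-connective fibre. By (3.3), the fibre of the induced map of norms has $1$-connective geometric fixed points. By $(\ast)$, we may assume that $X=HM$.

Consider the connective spectra with $\pi_0$ finitely generated and all higher homotopy groups finite. This class is closed under smash products, extensions, and homotopy orbits by finite groups. It contains each $\Phi^LHM$: this spectrum has finitely generated homotopy groups by isotropy separation, and rationally it is a retract of $(HM)^L$. By (3.3) and (2.2), the class contains each $Y_D^{K/D}$.

Higher derived limits vanish on cofiltered systems of finite abelian groups. So homotopy groups commute with cofiltered limits of spectra with finite homotopy groups, and $\lim_D\tau_{\ge1}Y_D^{K/D}$ is $1$-connective. Therefore
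$$\pi_0Y^K=\pi_0\lim_D\tau_{\le0}Y_D^{K/D}=\lim_D\pi_0Y_D^{K/D},$$
and $\theta$ is again an isomorphism.

For $H=e$, Case 1 always applies, and Proposition 6.2 identifies the target with Read's group. ∎

I do not know whether $\theta$ is always an isomorphism when $G$ is infinite and neither hypothesis of Theorem D holds.
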